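\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\title[Positive laws for symmetric groups]{Positive Laws for Symmetric Groups beyond the Quadratic Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\begin{abstract}
Robson showed in 1996 that two distinct positive words of length $L$ can be separated by permutations of $O(\sqrt L)$ points. We save a power of $L$ for all pairs of words without a highly periodic factor of length $L^{1/2-\varepsilon}$ or more, and we obtain the bound $L^{3/7+o(1)}$ for words without high powers. Thus a positive law for $\Sym(n)$ of length $L\le n^{7/3-\varepsilon}$ must contain a high power of length about $n^3/L$. The separating groups are solvable and come from random lifts of a cycle.
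\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let us begin with a short argument, essentially due to Robson \cite{robson96}. Let $u\neq v$ be words of length $L$ in the letters $a,b$, and write $u_t=1$ if $u$ has the letter $b$ at position $t$, and $u_t=0$ otherwise. The polynomial
$$f(x)=\sum_{t<L}(u_t-v_t)x^t\in\F_2[x]$$
is non-zero and has degree less than $L$. The least common multiple of the polynomials $x^k-1$, for odd $k\le n$, has degree of order $n^2$. Hence there is $k=O(\sqrt L)$ such that $x^k-1$ does not divide $f$. In some residue class modulo $k$, the number of letters $b$ is then even for one word and odd for the other. Two permutations of $2k$ points can keep track of the position modulo $k$ and of this parity, and $u$ and $v$ take different values on them.

\begin{definition}
A \emph{positive law} for a group $G$ is a pair of distinct words $u,v$ in $a,b$, without inverses, such that $u(g,h)=v(g,h)$ for all $g,h\in G$. Its length is $\max\{|u|,|v|\}$. A group \emph{separates} $u$ and $v$ if they do not form a law for it.
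\end{definition}

Write $\alpha_+(n)$ for the length of the shortest positive law for $\Sym(n)$, and $\alpha(n)$ for the length of the shortest non-trivial law in the free group $\mathbf F_2$. Kozma and Thom \cite{kt} proved a quasipolynomial upper bound for $\alpha(n)$, and the bound $n^{O(\log\log n)}$ under Babai's conjecture. The required diameter bound for alternating groups has since been proved by Buci\'c, He and Ku\v cer\'ak, see \cite[Theorem A.17]{xr}. In the other direction, Buskin \cite{buskin} gave a linear lower bound, whose constant was improved by Beker, Mili\'cevi\'c and Mrazovi\'c \cite{bmm}.

Positive laws were studied in \cite{gv,desw,bkss} because of their role in the problem of separating words by finite automata \cite{gk}. The published bounds are
\begin{equation}\label{known}
c\,n^2\le\alpha_+(n)\le\exp\left(C\log(n)^2\right).
\end{equation}
The upper bound is a recent theorem of Xu and Regan \cite{xr}, and the lower bound is the argument above. For automata whose letters may act by arbitrary maps, the exponent $1/2$ was lowered to $2/5$ by Robson \cite{robson89}, to $1/3$ by Chase \cite{chase}, and to $1/4$ by Bathie (see \cite[Section 1.2]{xr}). The automata of Robson and Chase search for a fixed pattern and forget every failed attempt. Permutations cannot forget, and we know of no published improvement of the exponent $1/2$ for them.

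We show that this exponent can be lowered unless the words contain a periodic stretch of length close to $\sqrt L$ or more. A \emph{factor} of a word is a string of consecutive letters. It has \emph{period} $d$ if any two of its letters at distance $d$ agree.

\begin{theorem}\label{main}
For every $\varepsilon>0$ there are $\delta>0$ and $C$ with the following property. Let $u\ne v$ be words in $a,b$ of length at most $L$, and let $\rho\ge1$. Suppose that no factor $x$ of $u$ or $v$ with $|x|\ge\rho$ has a period smaller than $|x|/L^\delta$. Then $u$ and $v$ are separated by a solvable permutation group of degree at most
$$C L^{\varepsilon}\left(L^{3/7}+(L\rho)^{1/3}\right).$$
\end{theorem}

The words may be very repetitive: factors of the Thue--Morse and Fibonacci words satisfy the hypothesis with $\rho=1$ once $L$ is large. There is no condition at all on factors shorter than $\rho$. In terms of laws the result reads as follows.

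\begin{theorem}\label{laws}
For every $\varepsilon>0$ there is $\delta>0$ such that the following holds for large $n$. If $u,v$ is a positive law for $\Sym(n)$ of length $L\le n^{7/3-\varepsilon}$, then $u$ or $v$ has a factor $x$ with $|x|\ge n^{3-\varepsilon}/L$ and with a period smaller than $|x|/n^\delta$.
\end{theorem}

In particular, a positive law of length $n^{2+o(1)}$ would have to contain a high power about as long as $a^n$. The proof uses
\begin{itemize}
\item a reduction, by Fourier analysis, which lets small permutation groups count subwords along paths in a covering graph of exponential size, and
\item a tower of six random lifts of a cycle of random prime length, in whose homology cover the paths of $u$ and $v$ rarely use an edge at two different times.
\end{itemize}

We stress what is not proved. We do not remove the hypothesis on periodic factors, so the lower bound in \eqref{known} is not improved unconditionally, and we obtain no new bound for $\alpha(n)$. The obstruction is described in Remark \ref{obstruction}.

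Some ingredients are borrowed. Combining a random prime with the sparseness of the occurrences of an aperiodic factor is an idea from \cite{robson89,chase}. Counting subwords with $p$-groups is classical, see \cite{eilenberg}. The passage from a null-homologous path to a much shorter cycle is in the spirit of the work of Elkasapy and Thom \cite{et} on the derived series.

Section \ref{sec:lifts} contains the reduction. In Section \ref{sec:prime} we choose the cycle and in Section \ref{sec:random} the lifts. Theorem \ref{main} is proved in Section \ref{sec:proof}, and Theorem \ref{laws} in Section \ref{sec:div}.

\section{Lifts and subword counts}\label{sec:lifts}

By an \emph{automaton} we mean a finite directed graph $\Gamma$ with a base vertex and with edges labelled $a$ or $b$, such that each vertex has exactly one incoming and one outgoing edge of each label. This is the same as a pair of permutations and a point. Every word defines a path from the base vertex. If the paths of $u$ and $v$ end at different vertices, then the group generated by the two permutations separates $u$ and $v$.

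Let $\ell$ be a prime and let $\chi\colon E(\Gamma)\to\F_\ell$ be a function on the edges. The \emph{lift} $\Gamma^\chi$ has vertex set $V(\Gamma)\times\F_\ell$. For each edge $e$ from $x$ to $y$ and each $\sigma\in\F_\ell$, it has an edge $(e,\sigma)$ from $(x,\sigma)$ to $(y,\sigma+\chi(e))$, with the label of $e$. We call the second coordinate the \emph{sheet}, and we put the base vertex in sheet $0$. The group of an iterated lift of a cycle lies in an iterated wreath product of cyclic groups, so it is solvable.

A \emph{chain} is a formal linear combination of edges. We extend $\chi$ linearly to chains over $\F_\ell$. Along a path in $\Gamma^\chi$, the sheet changes by the value of $\chi$ on the projected path. If $\chi$ is uniformly random and $z_1,\dots,z_r$ are linearly independent, then $\chi(z_1),\dots,\chi(z_r)$ are independent and uniform.

Suppose that a word $w$ traces the edges $e_0,e_1,\dots$ in $\Gamma$. Put $S_t=e_0+\dots+e_{t-1}\in\F_2^{E(\Gamma)}$ and
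$$\widehat w=(e_0,S_0)\,(e_1,S_1)\cdots.$$
This is the path of $w$ in the mod $2$ homology cover of $\Gamma$. We regard it as a word over a very large alphabet. A \emph{subword} is a subsequence of letters, not necessarily consecutive.

\begin{lemma}\label{deck}
Let $u,v$ have length at most $L$, where $L\ge2$. Suppose that some word of length $d\ge1$ occurs as a subword of $\widehat u$ and of $\widehat v$ a different number of times. Then $\Gamma$ has an iterated lift with $|V(\Gamma)|\cdot O(d\log L)^d$ vertices in which the paths of $u$ and $v$ end at different vertices.
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_d$ be the edges of $\Gamma$ appearing in the given word. For $w\in\{u,v\}$ consider the function on $(\F_2^{E(\Gamma)})^d$ which counts the tuples $t_1<\dots<t_d$ with $e_{t_i}=g_i$ according to the value of $(S_{t_1},\dots,S_{t_d})$. The two functions differ, so their Fourier transforms differ. Hence there are $\chi_1,\dots,\chi_d\colon E(\Gamma)\to\F_2$ and $c_1,\dots,c_d\in\F_2$ such that the number of tuples $t_1<\dots<t_d$ with
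$$e_{t_i}=g_i,\qquad \chi_i(S_{t_i})=c_i\qquad(1\le i\le d)$$
is different for $u$ and $v$. Both numbers are at most $L^d$, so they differ modulo some prime $p=O(d\log L)$.

Attach to each vertex registers $\sigma_1,\dots,\sigma_d\in\F_2$ and $y_1,\dots,y_d\in\F_p$, initially zero, and put $y_0=1$. Along an edge $e$ update them simultaneously: add $\chi_i(e)$ to $\sigma_i$, and add $y_{i-1}$ to $y_i$ if $e=g_i$ and $\sigma_i=c_i$. This is an iterated lift with $(2p)^d$ sheets. The final value of $y_d$ is the number of tuples above, modulo $p$.
\end{proof}

\section{The choice of a prime}\label{sec:prime}

We now fix the notation for the proof of Theorem \ref{main}. Put $\delta=\min\{\varepsilon/23,1/100\}$. Implied constants may depend on $\varepsilon$.

Words of different lengths are separated by a cyclic group of order $O(\log L)$, so we assume $|u|=|v|$. A common prefix can be cancelled in a group, so we assume that $u$ and $v$ begin with different letters. The argument of the introduction settles the case of bounded $L$, and also the case $\rho>\sqrt L$. Thus we assume that $L$ is large and that $\rho\le\sqrt L$.

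Set $K=\lceil L^\delta\rceil$ and
\begin{align*}
Q&=\left\lceil K^{16}\max\{L^{3/7},(L\rho)^{1/3}\}\right\rceil,& N&=\left\lceil K^{12}\max\{1,L/Q^2\}\right\rceil,\\
m&=\left\lfloor \frac{Q}{NK^3}\right\rfloor,& T&=2\left\lfloor\frac{NQ}{2K^4}\right\rfloor.
\end{align*}
For small $\rho$, and up to powers of $K$, these are $L^{3/7}$, $L^{1/7}$, $L^{2/7}$ and $L^{4/7}$. Treating the cases $L\le Q^2$ and $L>Q^2$ separately, one checks that
\begin{equation}\label{params}
N^3K^9\le Q,\qquad m\ge\rho,\qquad T\ge2K^7Q.
\end{equation}

Let $q\in[Q,2Q]$ be a prime. The automaton $\Gamma_0$ has vertex set $\Z/q\Z$ and base vertex $0$, and both letters act by adding $1$. The \emph{column} of an edge of $\Gamma_0$ is its initial vertex, taken in $\{0,\dots,q-1\}$. An edge of an iterated lift has the column of its projection.

We use the following vocabulary.
\begin{itemize}
\item A \emph{step} is a pair $(w,t)$ with $w\in\{u,v\}$ and $0\le t<|w|$. Its \emph{time} is $t$ and its column is $t\bmod q$. Within one word we identify steps with their times.
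\item A \emph{round} consists of the steps of one word with times in an interval $[kq,(k+1)q)$. A \emph{segment} is a non-empty interval in a round.
\item A \emph{block} consists of the steps of both words with times in an interval $[jNq,(j+1)Nq)$. A \emph{strand} consists of the steps of one word in one block.
\item A step in a column $\ge m-1$ has a \emph{window}, formed by itself and the $m-1$ preceding steps. The other steps have none.
\end{itemize}
We write $t\approx_0t'$ if both steps have windows and these trace the same path in $\Gamma_0$. A step is \emph{repeated} if it is $\approx_0$-equivalent to a step at a different time in the same block.

\begin{definition}\label{good}
A block, and each of its two strands, is \emph{good} if
\begin{enumerate}
\item[i)] the block contains at most $q/K^2$ repeated steps, and
\item[ii)] no factor of length $T$ lying in the block occurs in $u$ or $v$ at a position which differs from its own by a non-zero multiple of $q$.
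\end{enumerate}
\end{definition}

\begin{lemma}\label{prime}
The prime $q$ can be chosen so that, for every $j$, at most $j/K^2$ of the first $j$ blocks fail to be good.
\end{lemma}

\begin{proof}
Choose $q$ uniformly among the primes in $[Q,2Q]$. Since $Q^3>L$, it divides a given non-zero difference of two times with probability $O(\log L/Q)$. By the hypothesis of Theorem \ref{main}, two occurrences in the same word of a factor $x$ with $|x|\ge\rho$ are at least $|x|/K$ apart.

The first $j$ blocks involve only times below $2jNQ$. A factor of length $m$ has $O(NQK/m)$ occurrences within distance $2NQ$ of a given time. Hence the expected number of repeated steps in these blocks is
$$O\left(jNQ\cdot\frac{NQK}{m}\cdot\frac{\log L}{Q}\right).$$
A block violating i) contains more than $Q/K^2$ of them. By \eqref{params}, the expected number of such blocks is
$$O(jN^3K^6\log L/Q)=O(j\log L/K^3).$$

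A block violating ii) contains a factor of length $T/2$ which begins at a multiple of $T/2$ and recurs at a non-zero multiple of $q$ from its position. There are $O(jK^4)$ candidates for this factor, each with $O(LK/T)$ occurrences. The expected number of such blocks is therefore
$$O\left(jK^4\cdot\frac{LK^5}{NQ}\cdot\frac{\log L}{Q}\right)=O(j\log L/K^3).$$

By Markov's inequality, more than $j/(2K^2)$ of the first $j$ blocks fail with probability $O(\log L/K)$. A union bound over the $O(\log L)$ relevant powers of two completes the proof.
\end{proof}

We fix such a prime $q$. The hypothesis on periods will not be used again.

The next lemma replaces the pattern matching which permutations cannot perform. It says that the position in the homology cover usually determines the last $m$ letters.

\begin{lemma}\label{paths}
In each round one can mark $O(m\log L)$ steps as \emph{exceptional}, including those without a window, so that the following holds. If two steps that are not exceptional trace the same edge in the mod $2$ homology cover of $\Gamma_0$, then they are $\approx_0$-equivalent.
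\end{lemma}

\begin{proof}
Form a directed graph $H$ with layers $0,\dots,q$. The vertices in layer $i$ are the mod $2$ chains in $\Gamma_0$ of the prefixes of $u$ and $v$ of length congruent to $i$ modulo $q$. Each step in column $i$ gives an edge from layer $i$ to layer $i+1$, and edges with the same endpoints are identified. Let $\nu(x)$ be the number of directed paths from layer $0$ to the vertex $x$. A directed path uses each column at most once, so it is determined by its endpoints. Hence $\nu\le2L$. Along a round, $\nu$ is positive and non-decreasing.

Call a step exceptional if it has no window, or if $\nu$ at least doubles along its window. A round contains at most $\log_2(2L)$ disjoint windows of the second kind, which gives the bound.

Suppose that two unexceptional steps end at the same vertex $x$ of $H$, and that their windows are different paths, starting at $x_1$ and $x_2$. Then
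$$\nu(x)\ge\nu(x_1)+\nu(x_2)>\nu(x)/2+\nu(x)/2,$$
which is absurd.
\end{proof}

\section{Random lifts}\label{sec:random}

Choose distinct primes $\ell_1,\dots,\ell_6\in[K,2K]$ and put $\ell_7=2$. For $1\le h\le6$ let
$$\Gamma_h=\Gamma_{h-1}^{\chi_h},$$
where the functions $\chi_h\colon E(\Gamma_{h-1})\to\F_{\ell_h}$ are independent and uniformly random.

Write $e_h(t)$ for the edge of $\Gamma_h$ traced by the step $t$. Write $t\approx_ht'$ if the windows of $t$ and $t'$ trace the same path in $\Gamma_h$; we then call $t'$ an \emph{$h$-partner} of $t$. These relations become finer as $h$ grows. For steps $t\le t'$ of the same word put
$$[t,t']_h=\sum_{t<s\le t'}e_h(s),\qquad [t',t]_h=-[t,t']_h.$$

Let $f$ be a function from the steps to a field. We call $f$ \emph{simple} if its support is a disjoint union of at most $NK$ segments on each of which $f$ is constant. A step in the support is \emph{$h$-isolated} if it has a window and no other step in the support is an $h$-partner of it.

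\begin{proposition}\label{nonzero}
Let $1\le h\le6$ and let $\Gamma_{h-1}$ be given. With probability $1-o(1)$ over $\chi_h$, the following holds for all simple functions $f$ with values in $\F_{\ell_{h+1}}$. If at least $q/(2K)$ columns contain an $(h-1)$-isolated step, then $\sum_tf(t)e_h(t)\neq0$.
\end{proposition}

\begin{proof}
Write $\ell=\ell_h$, $\ell'=\ell_{h+1}$ and $\chi=\chi_h$. We first record an elementary fact.
\begin{itemize}
\item[($*$)] If $F,G\colon\F_\ell\to\F_{\ell'}$ and $F$ is not constant, then $\sigma\mapsto F(\sigma-c)+G(\sigma)$ is constant for at most one $c$.
\end{itemize}
Indeed, two values $c\ne c'$ would make $F(\sigma-c)-F(\sigma-c')$ equal to a constant $\gamma$. Summing over $\sigma$ gives $\ell\gamma=0$, so $\gamma=0$. Then $F$ is invariant under a non-zero translation, and hence constant.

Fix $f$ together with its segments, and prescribe an initial sheet for each segment. Lift the path of each segment from $\Gamma_{h-1}$ to $\Gamma_h$, starting in the prescribed sheet. Let $z$ be the sum of the lifted paths, with the coefficients given by $f$. The chain in the statement equals $z$ for one choice of initial sheets. There are $\exp(O(NK\log L))$ choices of $f$, segments and sheets. It therefore suffices to prove that
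\begin{equation}\label{tiny}
\mathbb P(z=0)\le2^{-NK^2/4}.
\end{equation}

Among the isolated steps we can choose at least $q/(2Km)\ge NK^2/2$ whose windows occupy disjoint ranges of columns. Discard the at most $2NK$ ranges which contain the first or last column of a segment. At least $NK^2/4$ ranges remain, and a segment which meets one of them runs through all of it.

Reveal $\chi$ column by column. Consider one of the ranges, and condition on all earlier columns. This determines the sheet in which each segment enters the range. For a path $\pi$ in $\Gamma_{h-1}$ occupying a final part of the range, let $F_\pi(\sigma)$ be the sum of the coefficients of the segments which follow $\pi$ and begin it in sheet $\sigma$. Call a path $\pi$ of length $m$ \emph{live} if $F_\pi$ is not constant. There are at most $NK$ live paths. There is at least one, since exactly one segment follows the window of the isolated step.

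We select a live path $(g_1,\dots,g_m)$ backwards. Let $g_m$ be the last edge of any live path. Suppose that $\pi_{i+1}=(g_{i+1},\dots,g_m)$ has been chosen. It has two extensions to the left,
$$\pi_i=(g_i,\pi_{i+1}),\qquad\pi_i'=(g_i',\pi_{i+1}).$$
Name them so that $\pi_i$ is the end of some live path. If both are, let $\pi_i$ be the one which is the end of fewer live paths, breaking ties arbitrarily. This second case occurs at most $\log_2(NK)$ times. We have
$$F_{\pi_{i+1}}(\sigma)=F_{\pi_i}(\sigma-\chi(g_i))+F_{\pi_i'}(\sigma-\chi(g_i')),$$
where $F_{\pi_i}$ and $F_{\pi'_i}$ depend only on the columns before that of $g_i$.

Suppose that $F_{\pi_i}$ is not constant. If no live path ends in $\pi_i'$, then $F_{\pi_i'}$ is a sum of constant functions, so $F_{\pi_{i+1}}$ is not constant. Otherwise ($*$) shows that $F_{\pi_{i+1}}$ is constant with conditional probability at most $1/\ell$. Hence $F_{\pi_m}$ is constant with probability at most $\log_2(NK)/K\le1/2$.

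Now $F_{\pi_m}(\sigma)$ is the coefficient of the edge $(g_m,\sigma)$ in $z$, and it is determined by the columns up to the end of the range. Multiplying the conditional probabilities over all the ranges gives \eqref{tiny}.
\end{proof}

Two good strands may read almost the same word, so that few of their steps are $0$-isolated. We pull them apart in two stages: first at one place in every long interval, and then almost everywhere.

Let $P,P'$ be good strands in different blocks. A step $t\in P$ is \emph{regular} if it is not repeated and has exactly one $0$-partner in $P'$. We denote this partner by $\varphi(t)$. The map $\varphi$ is injective and does not depend on the lifts. By Definition \ref{good} i),
\begin{equation}\label{irregular}
\#\{t\in P \mid t\text{ is not regular and has a $0$-partner in }P'\}\le2q/K^2.
\end{equation}
Indeed, such a step is either repeated, or it has repeated partners in $P'$ which it shares with no other step of $P$. We also fix the constant $r=\lceil12/\delta\rceil$.

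\begin{lemma}\label{local}
With probability $1-o(1)$ the following holds for all good strands $P,P'$ in different blocks. Every interval $I\subset P$ of $KT$ steps contains $q$ consecutive steps of which at least $q/K$ have a window but no $3$-partner in $P'$.
\end{lemma}

\begin{proof}
Fix $\chi_1$ satisfying the conclusion of Proposition \ref{nonzero}. There are $O(L^2)$ choices of $I$ and $P'$. Fix one, and let $\mathcal B$ be the event that the conclusion fails for it. We show that $\mathbb P(\mathcal B)=O(K^{-r})$, which is enough.

Cut $I$ into consecutive pieces $J_1,J_2,\dots$ of $\lambda=\lfloor q/(100r)\rfloor$ steps, ignoring a remainder. Call $t$ \emph{locked} if it is regular and $t\approx_3\varphi(t)$. On $\mathcal B$, by \eqref{irregular}, each piece contains at most
$$q/K+2q/K^2+m\le2q/K$$
steps that are not locked. In particular we may assume that at least half the steps of each piece are regular, since otherwise $\mathcal B$ is empty.

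Call an index $i$ \emph{straight} if there are regular steps $t\in J_i$ and $t'\in J_{i+2}$ such that $\varphi(t')-t'=\varphi(t)-t=:d_i$ and the letters on $(t,t']$ agree with those on $(\varphi(t),\varphi(t')]$. In this case $P$ agrees on all of $(t-m,t']$ with $P'$ shifted by $d_i$. Hence $\varphi(s)=s+d_i$ for every regular $s\in J_{i+1}$. It follows that $d_{i+1}=d_i$ if $i+1$ is also straight.

The shift $d_i$ is a non-zero multiple of $q$. By Definition \ref{good} ii), there are therefore fewer than $T/\lambda$ consecutive straight indices. We can thus fix a set $\mathcal I$ of $\lfloor K/3\rfloor$ indices which are not straight, such that the sets $J_i\cup J_{i+1}\cup J_{i+2}$, for $i\in\mathcal I$, are at least $T$ apart.

Draw $2r$ independent pairs $(t_k,t_k')$ as follows. Choose $i\in\mathcal I$ uniformly, and then choose $t_k\in J_i$ and $t'_k\in J_{i+2}$ uniformly among the regular steps. Call the sample \emph{spread} if the chosen indices are distinct and the $\varphi$-images of steps from different pairs are more than $q$ apart. Each step is chosen with probability $O(1/(Kq))$ and $\varphi$ is injective, so the sample is spread with probability $1-O(1/K)$. On $\mathcal B$, all its steps are locked with probability $1-O(1/K)$. By averaging, it suffices to show that for a fixed spread sample,
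\begin{equation}\label{locked}
\mathbb P(\text{all steps of the sample are locked})=O(K^{-r}).
\end{equation}
At least $r$ of the pairs fall under the same one of the following two cases. Number them so that $t_1<\dots<t_r$. The intervals $(t_k,t_k']$ contain at most $3r\lambda\le3q/100$ steps in total.

\medskip
Case i): $\varphi(t_k')-\varphi(t_k)\ne t_k'-t_k$ for all $k$. The two sides are congruent modulo $q$, so $|\varphi(t_k')-\varphi(t_k)|>q/2$. If the steps are locked, then $\chi_2$ vanishes on the chains
$$z_k=[t_k,t_k']_1-[\varphi(t_k),\varphi(t_k')]_1.$$
We claim that these are linearly independent over $\F_{\ell_2}$. A combination $\sum c_kz_k$ is the chain of a simple function $f$ supported in $P\cup P'$. If $c_k\neq0$, then $f$ jumps at $\varphi(t_k)$, and its restriction to $P'$ has no other jump within distance $q/2$. So $f$ is non-zero on $\lfloor q/2\rfloor$ consecutive steps of $P'$. At most $m$ of these have no window and at most $q/K^2$ are repeated. At most $3q/100$ of the others have a $0$-partner in the support of $f$ in $P$. Hence at least $q/4$ of them are $0$-isolated, and Proposition \ref{nonzero} shows that the combination is non-zero. This proves the claim, and the probability in \eqref{locked} is at most $\ell_2^{-r}$.

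\medskip
Case ii): $\varphi(t_k')-\varphi(t_k)=t_k'-t_k$ for all $k$. Since the indices are not straight, the word on $(t_k,t_k']$ differs from the word on $(\varphi(t_k),\varphi(t_k')]$. Read both words in $\Gamma_2$, starting from the terminal vertex of $e_2(t_k)$, and let $y_k$ be the first path minus the second. If the steps are locked, then $\chi_3(y_k)=0$ for all $k$. Let $g_k$ be the edge of the first path at the first disagreement of the two words. Each path uses a column at most once, so $g_k$ has coefficient $1$ in $y_k$.

Let $Z$ be the set of columns met by the intervals $(t_k,t'_k]$. Let $\sigma_k\in\F_{\ell_2}$ be the sheet of the terminal vertex of $e_2(t_k)$, so that
$$\sigma_k-\sigma_{k-1}=\chi_2([t_{k-1},t_k]_1).$$
The chains $[t_{k-1},t_k]_1$, for $2\le k\le r$, remain linearly independent after the edges in the columns $Z$ are deleted. Indeed, a non-trivial combination then comes from a simple function on $P$ which is non-zero on a whole round apart from the columns $Z$. This round contains at least $q/2$ steps that are $0$-isolated, so Proposition \ref{nonzero} applies.

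Condition on the values of $\chi_2$ in the columns $Z$. The differences $\sigma_k-\sigma_{k-1}$ are then independent and uniform. The sheet of each edge on the two paths defining $y_k$ is $\sigma_k$ plus a known constant. For $l<k$, the paths defining $y_l$ have at most two edges in the column of $g_k$. So, given the earlier differences, $g_k$ lies on one of these paths with probability at most $2r/\ell_2$. If it does not, then $y_k$ is outside the span of $y_1,\dots,y_{k-1}$ over $\F_{\ell_3}$. The probability in \eqref{locked} is therefore at most
$$\mathbb E\,\ell_3^{-\operatorname{rank}(y_1,\dots,y_r)}\le\left(\frac{2r}{\ell_2}+\frac1{\ell_3}\right)^r=O(K^{-r}).$$
This finishes the proof.
\end{proof}

\begin{lemma}\label{overlap}
With probability $1-o(1)$ the following holds for all good strands $P,P'$ in different blocks. In every interval $I\subset P$ of $K^2T$ steps, at most $2|I|/\sqrt K$ steps have a $5$-partner in $P'$.
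\end{lemma}

\begin{proof}
Fix $\chi_1,\dots,\chi_4$ so that the conclusions of Lemma \ref{local}, and of Proposition \ref{nonzero} for $h=4$, hold. Let $t_1<\dots<t_r$ be regular steps of $I$ which are at least $KT$ apart. If $t_k\approx_5\varphi(t_k)$ for all $k$, then $\chi_5$ vanishes on the chains
$$[t_{k-1},t_k]_4-[\varphi(t_{k-1}),\varphi(t_k)]_4\qquad(2\le k\le r).$$
A non-trivial combination of them comes from a simple function on $P\cup P'$ which is non-zero on some interval $(t_{k-1},t_k]$. Lemma \ref{local} provides $q/K$ steps of this interval, in distinct columns, which have a window but no $3$-partner in $P'$. At most $q/K^2$ of them are repeated and the others are $3$-isolated. By Proposition \ref{nonzero} the chains are linearly independent over $\F_{\ell_5}$. Hence
$$\mathbb P\left(t_k\approx_5\varphi(t_k)\text{ for all }k\right)\le K^{1-r}.$$

Suppose that at least $|I|/\sqrt K$ regular steps $t\in I$ satisfy $t\approx_5\varphi(t)$. Since $KT=|I|/K$, they contain at least $(|I|/(2\sqrt K))^r$ ordered $r$-tuples whose entries are at least $KT$ apart. The expected number of such tuples is at most $|I|^rK^{1-r}$. So our supposition has probability $O(K^{1-r/2})=O(L^{-5})$. A union bound over $I$ and $P'$, together with \eqref{irregular}, proves the lemma.
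\end{proof}

\section{Proof of the main result}\label{sec:proof}

Fix lifts for which the conclusions of Lemma \ref{overlap}, and of Proposition \ref{nonzero} for $h=6$, hold. Form the words $\widehat u$ and $\widehat v$ with respect to $\Gamma_6$. Two steps \emph{collide} if they have different times and carry the same letter of $\widehat u$ or $\widehat v$. A time $t<s$ is \emph{$s$-private} if the step $(u,t)$ collides with no step of time less than $s$.

\begin{proposition}\label{private}
If $q\le s\le|u|$, then all but $O(s/K^2)$ of the times $t<s$ are $s$-private.
\end{proposition}

\begin{proof}
We consider only steps of time less than $s$. They lie in the first $j=\lceil s/(Nq)\rceil$ blocks. Call a step \emph{ordinary} if it lies in a good block and is neither repeated nor exceptional. By Lemmas \ref{prime} and \ref{paths}, all but $O(s/K^2)$ steps are ordinary. (If $j=1$, Lemma \ref{prime} says that the only block is good.) By Lemma \ref{paths}, two colliding ordinary steps are $\approx_0$-equivalent. As they are not repeated, they lie in different blocks.

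Choose a maximal family $\mathcal M$ of colliding pairs of ordinary steps such that steps from different pairs are more than $K^2T$ apart in time. We claim that $|\mathcal M|<8j$.

Suppose not. Select one strand at random in each block. A given pair has both steps in selected strands with probability $1/4$, so for some selection at least $2j$ pairs do. These pairs form a multigraph without loops on the $j$ selected strands. Deleting vertices of degree at most $2$ one at a time leaves a non-empty subgraph of minimum degree at least $3$. Hence there is a cycle of length $k$, with $2\le k=O(\log L)$, through distinct good strands $P_1,\dots,P_k$.

Let the cycle enter $P_i$ at the step $t_i$ and leave it at the step $t_i'$. The prefixes ending with two colliding steps have the same mod $2$ chain in $\Gamma_6$. Therefore
\begin{equation}\label{cycle}
\sum_{i=1}^k[t_i,t_i']_6=0\pmod 2.
\end{equation}
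The left side is the chain of a simple function. Its support contains an interval $I\subset P_1$ of $K^2T$ steps, because $t_1$ and $t_1'$ belong to different pairs. By Lemma \ref{overlap}, only $O(|I|\log L/\sqrt K)$ steps of $I$ have a $5$-partner in $P_2\cup\dots\cup P_k$. At most $q/K^2$ are repeated, and $O(|I|m/q)$ have no window. So at least half the steps of $I$ are $5$-isolated, and they occupy at least $q/4$ columns. Now \eqref{cycle} contradicts Proposition \ref{nonzero}. This proves the claim.

Let $A$ consist of the steps which are not ordinary, together with those within time $K^2T$ of a step in $\mathcal M$. If $j=1$, then $\mathcal M$ is empty. If $j\ge2$, then $jK^2T\le jNq/K^2\le2s/K^2$. In both cases $|A|=O(s/K^2)$.

By the maximality of $\mathcal M$, no two steps outside $A$ collide. Suppose that $t$ is not $s$-private. Then either $(u,t)\in A$, or $(u,t)$ collides with a step in $A$. A step in $A$ collides with at most one step of $u$ outside $A$, since two such steps would collide with each other. So at most $2|A|$ times are not $s$-private.
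\end{proof}

A private time need not separate the two words, since $\widehat u$ and $\widehat v$ may have the same letter at that time. In that case, however, it lets us pass to a shorter pair.

\begin{proof}[Proof of Theorem \ref{main}]
Say that an integer $s$ with $1\le s\le|u|$ is \emph{$d$-balanced} if every word of length at most $d$ occurs equally often as a subword in the prefixes of length $s$ of $\widehat u$ and $\widehat v$.

No $s\le q$ is $1$-balanced. Indeed, in such a prefix only the first step lies in column $0$, and $u$ and $v$ begin with different letters.

Next, suppose that $s>q$ is $d$-balanced, with $d\ge2$. By Proposition \ref{private} there is an $s$-private time $t$ with $1\le t\le s/K$. Let $x$ be the letter of $\widehat u$ at time $t$. It occurs exactly once in the prefix of length $s$ of $\widehat u$. Hence it occurs exactly once in that of $\widehat v$, and by privacy this occurrence is also at time $t$. In either word, the occurrences of a subword $yx$ in the prefix of length $s$ therefore correspond to the occurrences of $y$ in the prefix of length $t$. It follows that $t$ is $(d-1)$-balanced.

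Put $d=\lceil1/\delta\rceil+1$, so that $K^{d-1}\ge L$. If $|u|$ were $d$-balanced, then at most $d-1$ repetitions of this step would produce a $1$-balanced integer $s\le q$. So $|u|$ is not $d$-balanced.

By Lemma \ref{deck}, the words $u$ and $v$ are separated by the group of an iterated lift of $\Gamma_6$. This group is solvable, and its degree is at most
$$2Q\cdot(2K)^6\cdot O(\log L)^d=O\left(K^{22}\log(L)^d\left(L^{3/7}+(L\rho)^{1/3}\right)\right).$$
Since $23\delta\le\varepsilon$, the theorem follows.
\end{proof}

\section{Bounds for laws and for the divisibility function}\label{sec:div}

\begin{proof}[Proof of Theorem \ref{laws}]
We may assume $\varepsilon\le1/3$. Take $\delta$ and $C$ from Theorem \ref{main}, applied with $\varepsilon/10$, and put $\rho=n^{3-\varepsilon}/L$. If the hypothesis of that theorem held, then $u$ and $v$ would be separated in degree at most
$$Cn^{7\varepsilon/30}\left(n^{1-3\varepsilon/7}+n^{1-\varepsilon/3}\right),$$
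which is less than $n$ for large $n$. This is impossible for a law of $\Sym(n)$. Hence some factor $x$ with $|x|\ge\rho$ has a period smaller than $|x|/L^\delta$. Finally, $L\ge n$ by \eqref{known}.
\end{proof}

Let $D_{\mathbf F_2}(w)$ denote the least index of a subgroup of $\mathbf F_2$ which does not contain $w$. By \cite[Lemma 2.1]{kt}, we have $D_{\mathbf F_2}(w)>n$ exactly when $w$ is a law for $\Sym(n)$. Theorem \ref{main} therefore gives
$$D_{\mathbf F_2}(uv^{-1})\le L^{3/7+o(1)}$$
for distinct positive words of length at most $L$ whose factors $x$ with $|x|\ge L^{2/7}$ all have least period at least $|x|/L^{o(1)}$.

\begin{remark}\label{obstruction}
The hypothesis on periods enters only through Lemma \ref{prime}. A typical word for which that lemma fails is
$$ab\,a^2b\,a^3b\cdots a^kb,$$
of length about $k^2/2$. For $q$ much smaller than $k$, most rounds read $a^q$ and almost every step is repeated. Moreover, the exponents are periodic modulo every prime, so varying $q$ does not help. To improve the lower bound in \eqref{known} unconditionally, it remains to treat words with periodic factors of at least roughly this length. We leave this open.
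\end{remark}

\end{document}
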